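\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mq}{\mathsf q}
\newcommand{\mk}{\mathsf k}
\newtheorem{theorem}{Theorem}

\title{Critical interface of a spin glass: a logarithm above six dimensions and a universal amplitude below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two copies of a spin glass with the same couplings may be constrained to have equal or opposite overlaps on the two ends of a sample of length $L$. In mean field theory the cost $\sigma$ of this twist at $T_c$, per unit area, was thought to scale as $L^{-5}$, independently of replica symmetry breaking. We prove that the amplitude of this power vanishes. The replica symmetric equations give $\sigma\simeq C/(2w^2L^5\ln L)$, where $w$ is the cubic coupling and $C=15\sqrt3\,\Gamma(1/3)^{18}/(32\pi^7)$. An asymptotic expansion of the Parisi equations shows that replica symmetry breaking at the boundaries multiplies this result by $3/2$. In $D=6-\epsilon$ dimensions a one-loop calculation removes the logarithm and gives $\sigma L^{D-1}\to0.52+O(\epsilon)$, in units of $k_BT_c$.
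\end{abstract}

\section{Introduction}

A twist of the boundary conditions tests how far order propagates into a sample. At a critical point its cost $\sigma$ per unit area falls as a power of the length $L$. According to Widom's scaling \cite{Widom}, this power is $L^{-(D-1)}$ up to the upper critical dimension, and it keeps its mean field value in higher dimensions. Scaling fixes only the exponent. The amplitude has to be calculated, and a symmetry may force it to vanish.

Spin glasses have such a symmetry: reversing frozen boundary spins is a gauge transformation of the couplings, and it costs nothing on average. Boundary conditions that avoid this were constructed in ref.~\cite{BD} by twisting the Parisi matrix. In ref.~\cite{FPV} they were obtained by constraining the overlap of two clones, that is, two copies with the same couplings. Below $T_c$ the second construction gives a lower critical dimension $5/2$; see \cite{AFP,prism} for later work. Contucci et al.~\cite{CGGPV} simulated the version in which the overlap takes equal (up-up) or opposite (up-down) values on the two ends.

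Br\'ezin, Franz and Parisi \cite{BFP} studied this version at $T_c$. For a boundary overlap $\pm l_0$ and a cubic coupling $w$ they wrote
\begin{equation}\label{scal}
\sigma=\frac{f(v)}{w^2L^5},\qquad v=wl_0L^2 .
\end{equation}
They integrated the replica symmetric Landau equations numerically and extrapolated to $f(\infty)=480\pm20$. They concluded that $\sigma\sim L^{-5}$ for $D>6$ and that replica symmetry breaking (RSB) does not affect the leading term. For $D<6$ they conjectured $\sigma\sim L^{-(D-1)}$. They were aware that a cancellation could spoil the scaling argument, and remarked that a logarithmic fit was as good as a power fit for a related spherical model. We know of no later calculation of this critical amplitude.

In this paper we show that the cancellation does occur, and we determine what is left.
\begin{itemize}
\item For the replica symmetric equations $f(\infty)=0$, and
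\begin{equation}\label{main}
f(v)=\frac{C}{\ln v+\frac{13}{15}\ln\ln v+O(1)},\qquad
C=\frac{15\sqrt3\;\Gamma(1/3)^{18}}{32\pi^7}\simeq13576 .
\end{equation}
\item If the Parisi function on the boundaries behaves as $x^b$ at small $x$, then $C$ is replaced by $(1+b/2)C$. The Ising spin glass has $b=1$.
\item For $D=6-\epsilon$ the logarithm disappears, and
\begin{equation}\label{eps}
\lim_{L\to\infty}\sigma L^{D-1}=\frac{C}{640\pi^3}\left(\frac{128\pi^2}{35}-\frac{106}{3}\right)+O(\epsilon)\simeq0.521+O(\epsilon).
\end{equation}
\end{itemize}
The first statement is a theorem about the Landau equations. The other two are systematic expansions within the Parisi ansatz, in $1/\ln L$ and in $\epsilon$, and are not claimed as theorems.

The logarithm comes from a marginal boundary coupling. Logarithms of this general type are known at the surface of the three-dimensional $O(N)$ model \cite{Metlitski}, where they are caused by fluctuations; here the effect is present at tree level. Elliptic functions are a standard tool for mean field films \cite{Krech}. The one-loop calculation uses the mapping to hyperbolic space as in \cite{GK}, and its counterpart in a homogeneous spin glass is found in \cite{PT}.

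Section 2 treats frozen boundaries, the solvable case around which everything else is expanded. Section 3 contains the main result. Sections 4 and 5 deal with RSB and with $D<6$. The proof of the theorem and the one-loop calculation are given in two appendices.

\section{Frozen boundaries}

At $T_c$ the two clones are described by
\begin{equation}\label{action}
S=\int d^Dx\left[\frac12\tr(\nabla Q)^2-\frac w3\tr Q^3\right],
\end{equation}
where $Q$ is a symmetric $2n\times2n$ matrix with zero diagonal and $n\to0$. The free energy is $S/n$, in units of $k_BT_c$. The sign of $w>0$ is the one that yields the equations of motion of \cite{BFP}. We consider profiles that depend only on the longitudinal coordinate, and rescale $z\to Lz$, $Q\to Q/(2wL^2)$.

With replica symmetry there are three overlaps: $q$ within one clone, $l$ between the two clones in the same replica, and $k$ between the two clones in different replicas. It is convenient to use the thermal part $d=l-k$ in place of $l$. The free energy per unit area is then $(4w^2L^5)^{-1}\int_0^1\mathcal L\,dz$, with
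\begin{equation}\label{lag}
\mathcal L=-q'^2-\tfrac23q^3+d'^2+2(k'd'+qkd).
\end{equation}
The equations of motion are
\begin{equation}\label{ode}
q''=q^2-kd,\qquad d''=qd,\qquad k''=q(k-d).
\end{equation}
The twist reverses the signs of $k$ and $d$ at $z=1$.

Suppose that $d$ vanishes on the boundaries, as it does if the boundary spins are frozen. Then $d\equiv0$, the field $k$ drops out of $\mathcal L$, and $\sigma=0$ exactly. This is the gauge argument in replica language.

For an infinite boundary value the profile is $q=P(z)=6\wp(z)$, where the Weierstrass function has $g_2=0$ and real period 1. Put $e=\wp(1/2)$. From $\wp'^2=4(\wp^3-e^3)$ one obtains
\begin{equation}
\sqrt e=\int_1^\infty\frac{du}{\sqrt{u^3-1}}=\frac13B\left(\frac16,\frac12\right),\qquad
g_3=4e^3=\frac{\Gamma(1/3)^{18}}{(2\pi)^6}.
\end{equation}
The only other number that we shall need is
\begin{equation}\label{I}
I=\int_0^1\frac{dz}{P^2}=\frac{B(5/6,1/2)}{108\,e^{5/2}}=\frac{\pi}{9\sqrt3\,g_3}.
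\end{equation}
Here we used $B(\frac16,\frac12)B(\frac56,\frac12)=3\sqrt3\,\pi$. The constant in (\ref{main}) is $C=10/(3I)$.

The linear equation $p''=Pp$ has the solutions
\begin{equation}\label{p}
p_R(z)=\frac{P(z)}{I}\int_0^z\frac{dz'}{P(z')^2},\qquad p_L=P-p_R .
\end{equation}
Each behaves as $P$ near its own wall and vanishes at the other. Their Wronskian is $1/I$.

\section{Coupled clones}

We now impose
\begin{equation}\label{bc}
q(0)=q(1)=v,\qquad k(0)=\pm k(1)=v,\qquad d(0)=\pm d(1)=r_0v ,
\end{equation}
with the upper sign for up-up and the lower sign for up-down. In \cite{BFP} the overlap $l$ is pinned in two slabs, whose effect is identified with the boundary values $q=|k|=l_0/2$. This is (\ref{bc}) with $r_0=1$. We take the Dirichlet problem as our definition and allow any $r_0>0$, so that nothing depends on that particular ratio.

We consider profiles with the reflection symmetry of the problem. Thus $q$ is even about $z=1/2$, while $k$ and $d$ are even (up-up) or odd (up-down). A solution is called positive if $q>0$.

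In (\ref{lag}) the field $k$ is a Lagrange multiplier for $d''=qd$. For $q\ge0$ with $q(0)=v$, let $\Phi_\pm[q]$ be the value of $\int_0^1\mathcal L\,dz$ once this equation is solved. As usual for $n\to0$, one maximizes over $q$, so that
\begin{equation}
4f(v)=\max\Phi_--\max\Phi_+ .
\end{equation}

\begin{theorem}
Fix $r_0>0$. Both maxima are attained, at positive solutions of (\ref{ode}), and $f(v)$ obeys (\ref{main}) as $v\to\infty$. For $r_0\le1$, which includes the case of \cite{BFP}, each boundary condition has exactly one positive solution.
\end{theorem}

The proof is in Appendix A. Its mechanism is the following. Near the left wall $k\simeq q$, and the ratio $r=d/q$ satisfies $(q^2r')'=q^3r^2$. When $r$ is small we have $q\simeq6/z^2$. Denoting by a dot the derivative with respect to the logarithm $t$ of the distance from the wall, we get
\begin{equation}\label{flowRS}
\ddot r-5\dot r=6r^2,\qquad r\simeq\frac5{6t}.
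\end{equation}
There is no term linear in $r$. The thermal part of the overlap is a marginally irrelevant coupling, and seen from a distance the boundary slowly freezes.

At mid-sample $t\simeq\frac12\ln v$, and the profiles are $k\simeq p_L\pm p_R$ and $d\simeq rk$. The cost of the twist is proportional to the Wronskian of the left and right parts:
\begin{equation}\label{fr}
f\simeq\frac{2r}{I}\simeq\frac{10}{3I\ln v}.
\end{equation}

This also accounts for the numerical results of \cite{BFP}, which were fitted for $v>10^4$ by $f=480+10790\,v^{-0.19}$. That formula gives $C/f\simeq5.8$ at $v=10^4$ and $C/f\simeq8.0$ at $v=10^5$. The increase per decade is close to the value $\ln10\simeq2.3$ predicted by (\ref{fr}), and this comparison has no free parameter.

\section{Broken replica symmetry}

Since a boundary coupling is marginal, the interior keeps some memory of the boundary, and the question of RSB has to be reopened. Let the diagonal and off-diagonal blocks of $Q$ be Parisi matrices $\mq$ and $\mk$, whose diagonal elements are $0$ and $l$. With $\Tr=\lim n^{-1}\tr$,
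\begin{equation}\label{lagP}
\mathcal L=\Tr\left[\mq'^2+\mk'^2-\tfrac13\mq^3-\mq\mk^2\right].
\end{equation}
The equations are $\mk''=-\mq\mk$ and, off the diagonal, $\mq''=-\frac12(\mq^2+\mk^2)$.

On the left wall we impose $\mk=lR_0$ and $\mq=l(R_0-1)$, with $l=2v$. On the right wall $\mk$ is multiplied by $\pm1$. The matrix $R_0$ has unit diagonal and a continuous Parisi function $\rho_0(x)\le1$, with $\frac12\le\int_0^1\rho_0\,dx<1$. We assume $\rho_0\propto x^b$ at small $x$, where $b=0$ means $\rho_0(0)>0$.

The relevant value of $b$ is supplied by the pinned slabs. At uniform $l$, with $\mk=\mq+l$, the density (\ref{lagP}) becomes $-\Tr(2l\mq^2+\frac43\mq^3)$. This is the Landau functional of a single spin glass \emph{below} its critical temperature. When the quartic term $\sum Q_{ab}^4$ is restored, its stable solution is that of Parisi \cite{Parisi}, for which $b=1$ and $\int\rho_0\,dx=\frac12$. The quartic term is irrelevant in the interior, but it selects the boundary data.

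\paragraph{One wall.}
The form $\mk=lR$, $\mq=l(R-1)$ is preserved by the equations, which become
\begin{equation}\label{half}
l''=l^2(1-M),\qquad (l^2R')'=-l^3(R^2-MR),
\end{equation}
where $M=\Tr R^2=1-\int_0^1\rho^2dx$. By the multiplication rule for Parisi matrices, the Parisi function of $R^2-MR$ is $U(\rho(x))$, with
\begin{equation}\label{U}
U(\rho)=\rho H(1)-H(\rho),\qquad H(\rho)=\int_0^1\big(\rho-\rho(x')\big)_+^2\,dx' .
\end{equation}
Thus $U(0)=U(1)=0$ and $U''=-2x(\rho)$, where $x(\rho)$ is the inverse function of $\rho(x)$.

Since $U\ge0$, and $l^2\rho'$ vanishes far from the wall, each $\rho(x)$ increases with $z$. The limit must satisfy $U=0$, so $\rho(x)\to1$ for every $x>0$, and $M\to0$. Again the boundary freezes.

We can therefore expand in $M$. The eigenvalues of $R$ and the entries of $R^2$ are $O(M)$. Moreover $\Tr R^3=M^2-\int\rho\,U\,dx=O(M^2)$, because $U\le2M(1-\rho)$. With $l\simeq6/z^2$, eq.~(\ref{half}) reduces to
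\begin{equation}\label{flow}
\dot R=\tfrac65\,(R^2-MR),
\end{equation}
up to terms of relative order $M$.

Neither those terms nor the region next to the wall changes $b$. Indeed all eigenvalues $\hat k$ of $\mk$ obey the same scalar equation $\hat k''=l\hat k-\hat k^2$. Its linearization has the potential $l-2\hat k\ge l\,(2\int\rho\,dx-1)\ge0$. At a fixed distance $R$ is therefore a smooth increasing function $\Psi$ of $R_0$. This multiplies $d\rho_0(x)$ by the positive factor $\Psi'$. At large distances $M$ will be found to be $O(1/t)$. The omitted terms then shift $t$ by $O(\ln t)$ and change the growth rates by $O(t^{-2})$, which is integrable.

The solution of (\ref{flow}) is
\begin{equation}
R=\frac{R_0(1-\xi R_0)^{-1}}{G(\xi)},\qquad G(\xi)=\Tr R_0(1-\xi R_0)^{-1},
\end{equation}
with
\begin{equation}
\frac{dt}{d\xi}=\frac56\,G,\qquad M=\frac{G'}{G^2},
\end{equation}
as one checks by differentiation. The eigenvalues of $R_0$ are $\hat\rho(x)=1-\rho_0(1)+\int_x^1x'\,d\rho_0(x')$, and the trace is \cite{MP}
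\begin{equation}
G(\xi)=\frac{\hat\rho(1)}{1-\xi\hat\rho(1)}+\frac{\rho_0(0)}{(1-\xi\hat\rho(0))^2}+\int_0^1\frac{d\rho_0(x)}{(1-\xi\hat\rho(x))^2}.
\end{equation}
For $b>0$ we have $\hat\rho(0)-\hat\rho(x)\propto x^{1+b}$, and for $b=0$ the second term dominates. In both cases $G$ diverges at $\xi_c=1/\hat\rho(0)$ as $(\xi_c-\xi)^{-\alpha}$, with $\alpha=(2+b)/(1+b)$. Eliminating $\xi$,
\begin{equation}\label{Mt}
M\simeq\frac{5\alpha}{6(\alpha-1)\,t}=\frac{5(2+b)}{6t}.
\end{equation}

\paragraph{Two walls.}
For a given even $\mq$ the equation for $\mk$ is linear. Hence $\mk=\mk_L\pm\mk_R$, where each part vanishes on the opposite wall. An integration by parts shows that the up-down and up-up actions differ by
\begin{equation}\label{wr}
\Delta[\mq]=4\Tr(\mk_L\mk_R'-\mk_L'\mk_R),
\end{equation}
which does not depend on $z$. Let $\mq_\theta$ be the stationary point of the combination of the two actions with weights $\theta$ and $1-\theta$. Stationarity gives $4f=\int_0^1\Delta[\mq_\theta]\,d\theta$.

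For every $\theta$ the profile near a wall is the solution of (\ref{half}), up to relative corrections of order $z^5$. It matches the interior solution
\begin{equation}
\mq\simeq P(z)(R-1),\qquad \mk_{L,R}\simeq p_{L,R}(z)R,
\end{equation}
with $R$ taken at $t=\frac12\ln v$. The corrections to $\mk_{L,R}$ are proportional to $MR$ and $R^2$, and they contribute to (\ref{wr}) only at second order in $M$. Evaluating (\ref{wr}) at mid-sample we find
\begin{equation}\label{fM}
f\simeq\frac MI\simeq\Big(1+\frac b2\Big)\frac{C}{\ln v}.
\end{equation}
For $b=0$ this agrees with the theorem. For Parisi's solution it gives
\begin{equation}\label{above}
\sigma\simeq\frac{3C}{4\,w^2L^5\ln L}\qquad(D>6).
\end{equation}

\section{Below six dimensions}

For $D>6$ loops are suppressed by the factor $w^2L^{6-D}$ and only renormalize $w$. For $D=6-\epsilon$ the dimensionless coupling tends to $w_*^2=64\pi^3\epsilon$ \cite{HLC}, and the loops compete with the marginal term in (\ref{flow}). We consider a film of infinite transverse extent. Appendix B shows that to first order in $M$ and $\epsilon$
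\begin{equation}\label{floweps}
\dot\rho=V(\rho),\qquad 5V(\rho)=6U(\rho)-\gamma\rho(1-\rho^2),
\end{equation}
where
\begin{equation}\label{gam}
\gamma=\frac{j\,w_*^2}{64\pi^3}=j\epsilon,\qquad j=\frac{128\pi^2}{35}-\frac{106}3\simeq0.7612 .
\end{equation}
The frozen boundary $\rho\equiv1$ is now unstable, with exponent $V'(1)=2\gamma/5$.

To find where the flow goes, note that
\begin{equation}
V(0)=V(1)=0,\qquad 5V''=6\gamma\rho-12x(\rho),\qquad \partial_tx=-V\partial_\rho x .
\end{equation}
It follows that
\begin{equation}
\frac d{dt}\int_0^1V'^2d\rho=-\frac{24}5\int_0^1V(\rho(x))^2dx\le0 .
\end{equation}
The flow thus descends towards fixed points, at which $V$ vanishes on the support of the distribution of $\rho$.

Suppose that this support has a gap in $[0,1]$. On the gap $V$ is a cubic with $V'''>0$ that vanishes at both ends, so its two end slopes have a positive sum. If the gap starts at $0$ and $0$ is not in the support, then $V''>0$ and the slope at the upper end is positive. If it ends at $1$ and $1$ is not in the support, then $V''<0$ and the slope at the lower end is positive. In all cases $V'>0$ at some point of the support, and nearby values of $\rho$ separate. This is a replicon instability.

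The only fixed point without such an instability has $V\equiv0$:
\begin{equation}
\rho(x)=\min(2x/\gamma,1),\qquad M=\gamma/3 .
\end{equation}
The boundary no longer freezes completely. It retains a universal Parisi function whose breakpoint is of order $\epsilon$.

The derivative $\partial\sigma/\partial L$ is a difference of stresses in the mid-plane. It depends on the walls only through $R$ at the scale $L$, and it can be expanded in $M$ and $w^2$. By the gauge argument, the terms that survive at $M=0$ are the same for the two boundary conditions at every loop order. The leading term is therefore the tree result $f=M/I$, with relative corrections of order $\epsilon$. This gives
\begin{equation}
\sigma L^{D-1}\to\frac{\gamma}{3Iw_*^2}=\frac{j}{192\pi^3I},
\end{equation}
which is (\ref{eps}). The amplitude stays finite as $\epsilon\to0$, whereas that of a ferromagnet diverges as $1/(4-D)$.

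\section{Conclusions}

In mean field theory, the boundary conditions on the overlap of two clones flow at $T_c$ to frozen ones, for which a twist costs nothing. The interface free energy measures the distance from that fixed point. It is smaller than the scaling estimate by a factor $\ln L$, and its amplitude depends on RSB through the small $x$ behavior of the Parisi function on the boundary.

Just below six dimensions the frozen fixed point is unstable. Widom's law, conjectured for this problem in \cite{BFP}, then holds with a nonzero universal amplitude that is generated entirely by fluctuations. We have not calculated the amplitude at exactly $D=6$, where $M$ and $w^2$ both vanish logarithmically. A first-order expansion in $\epsilon$ also gives no reliable number for $D=3$.

\section*{Appendix A: Proof of the theorem}

We work on $[0,1/2]$. At $z=1/2$ even functions obey a Neumann condition and odd functions a Dirichlet condition. ``Comparison'' refers to the maximum principle for $-\partial^2$ plus a nonnegative potential. In the asymptotic estimates $v$ is large and the constants depend only on $r_0$.

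Let $P_v$ be the even positive solution of $P_v''=P_v^2$ with $P_v(0)=v$. It equals $6\wp(y)$, where $y=z+z_0$, the real period is $1+2z_0$, and $z_0\simeq(6/v)^{1/2}$. From $\wp'^2\le4\wp^3$ and the Laurent series,
\begin{equation}
P_v\ge6y^{-2},\qquad P_v=6y^{-2}\big(1+O(y^6)\big).
\end{equation}
We set $y_*=\frac12+z_0$, $t=\ln(y/z_0)$, $\tau=1+t$ and $\Lambda=\ln(y_*/z_0)=\frac12\ln v+O(1)$.

\paragraph{1. Existence.}
Given $q\ge0$, solve the two linear equations for $d$ and $k$. Then $d\ge0$. The function $g=k-d/r_0$ vanishes at $0$ and obeys $-g''+qg=qd$, so $0\le g\le k$.

The value of $\Phi_\pm$ does not depend on the multiplier, and we may compute it with $d/r_0$ in place of $k$:
\begin{equation}\label{Phi}
\Phi_\pm[q]=\int_0^1\Big[-q'^2-\tfrac23q^3+d'^2+\frac2{r_0}(d'^2+qd^2)\Big]dz .
\end{equation}
Since $d$ minimizes $\int(d'^2+qd^2)$, the terms containing $d$ are at most $c(v)(1+\int q)$. A maximizing sequence is therefore bounded in $H^1$. Along a subsequence $q$ converges weakly and uniformly, and $d$ converges in $C^1$. The limit is a maximizer.

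Nonnegative variations of $q$ give $-q''+q^2\ge kd\ge0$. By comparison $q\ge P_v>0$. The constraint $q\ge0$ is thus inactive, and (\ref{ode}) holds.

\paragraph{2. Bounds.}
Let $(q,k,d)$ be any positive solution, for either boundary condition. Let $\phi$ be the even solution of $\phi''=q\phi$ with $\phi(0)=r_0v$.

We have $(q-k)''=(q+d)(q-k)$. The function $q-k$ vanishes at $0$, and it is either even or positive at $1/2$. Hence $0\le k\le q$. Comparison gives first $q\ge P_v$ and then $0\le d\le\phi\le r_0P_v$.

Put $\eta=q-P_v$ and $\mathcal H=-\partial^2+q+P_v$. Then
\begin{equation}\label{H}
\mathcal H\eta=kd\le q\phi,\qquad \mathcal HP_v=qP_v,\qquad \mathcal H\phi=P_v\phi .
\end{equation}
The first two relations give $\eta\le r_0P_v$. Using this in the first and comparing with the third, we obtain
\begin{equation}\label{bounds}
P_v\le q\le(1+r_0)P_v,\qquad 0\le\eta\le(1+r_0)\phi .
\end{equation}

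\paragraph{3. Uniqueness.}
Let $r_0\le1$, and let $(\tilde q,\tilde k,\tilde d)$ be a second positive solution with the same boundary condition. Put $X=\tilde q-q$ and $Y=\tilde d-d$. Evaluate both actions with the multiplier $k$. The first-order terms vanish, and
\begin{equation}
\Phi[\tilde q]-\Phi[q]=\int\big[-X'^2-(\tfrac43q+\tfrac23\tilde q)X^2+Y'^2+2kXY\big].
\end{equation}
From $Y''=\tilde qY+dX$ we get $\int(Y'^2+\tilde qY^2+dXY)=0$. Subtract this identity multiplied by $2/r_0\ge2$. Since $\tilde q\ge q/2$ by (\ref{bounds}), and $|g|\le q$,
\begin{equation}
\Phi[\tilde q]-\Phi[q]\le\int\big[-X'^2-\tfrac53qX^2-qY^2+2gXY\big]\le-\int X'^2 .
\end{equation}
Exchanging the two solutions and adding, we find $X=0$. The linear equations then give $\tilde d=d$ and $\tilde k=k$.

\paragraph{4. The logarithm.}
Define $s=q/\phi$ and $\chi=kd/(q\phi)\in[0,1]$. From (\ref{ode}), $(\phi^2s')'=-q\phi^2\chi$, so that
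\begin{equation}\label{s}
s'(z)=\phi(z)^{-2}\int_z^{1/2}q\phi^2\chi\,dz' .
\end{equation}
Thus $s$ increases from $1/r_0$ to $s_*=s(1/2)$.

The nonnegative functions $q-k$ and $\phi-d$ vanish at $0$ and satisfy $F''\ge6F/y^2$. Each is therefore at most $F(1/2)(y/y_*)^3$. Since $q\ge6y^{-2}$, $q(1/2)=O(1)$ and $\phi\ge q/s_*$, this gives
\begin{equation}
\chi=1-O(y^5).
\end{equation}

Let $a=y^2q/6$, which is bounded above and below by (\ref{bounds}). In the variable $t$, eq.~(\ref{s}) reads
\begin{equation}\label{sdot}
\dot s(t)=6\int_0^{\Lambda-t}e^{-5u}\,\frac{a(t+u)^3}{a(t)^2}\,\chi(t+u)\left(\frac{s(t)}{s(t+u)}\right)^2du .
\end{equation}
As $s$ increases, $\dot s=O(1)$. Hence $s(t+u)=s(t)+O(u)$, and (\ref{sdot}) bounds $\dot s$ from below by a positive constant as long as $y$ is less than a small constant. So $s/\tau$ is bounded above and below throughout the interval.

Now (\ref{bounds}) gives $a=1+O(1/\tau+y^6)$. Substituting in (\ref{sdot}),
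\begin{equation}\label{first}
\dot s=\tfrac65+O(1/\tau+y^4).
\end{equation}

For the next order put $\zeta=\eta-\phi$. By (\ref{H}),
\begin{equation}
\mathcal H\zeta=\eta\phi-q\phi(1-\chi)=O(y^{-4}\tau^{-2}+y).
\end{equation}
The potential in $\mathcal H$ is at least $12/y^2$, so
\begin{equation}
\mathcal H\big[y^{-2}(t+4)^{-2}\big]\ge3y^{-4}(t+4)^{-2},\qquad \mathcal Hy^3\ge6y .
\end{equation}
Also $\zeta(0)=O(z_0^{-2})$ and $\zeta(1/2)=O(1)$. Comparison with these two functions gives $\zeta=O(y^{-2}\tau^{-2}+y^3)$, that is,
\begin{equation}
a=1+1/s+O(\tau^{-2}+y^5).
\end{equation}
From (\ref{first}),
\begin{equation}
\frac{s(t)}{s(t+u)}=1-\frac{6u}{5s(t)}+O\Big(\frac{1+u^2}{\tau^2}+y^4e^{4u}\Big).
\end{equation}
Inserting the last two relations in (\ref{sdot}),
\begin{equation}
\dot s=\frac65\Big(1+\frac1s-\frac{12}{25s}\Big)+O(\tau^{-2}+y^4).
\end{equation}
By (\ref{first}), $1/s=5/(6\tau)+O(\tau^{-2}\ln(1+\tau))$. All the error terms are integrable in $t$, uniformly in $v$, and therefore
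\begin{equation}\label{sstar}
s_*=\tfrac65\Lambda+\tfrac{13}{25}\ln\Lambda+O(1)=\tfrac35\Big[\ln v+\tfrac{13}{15}\ln\ln v+O(1)\Big].
\end{equation}

\paragraph{5. The free energy.}
Let $\Delta[q]=\Phi_-[q]-\Phi_+[q]$, and let $q_\pm$ be the two maximizers. Using each as a trial function for the other problem,
\begin{equation}\label{sand}
\Delta[q_+]\le4f\le\Delta[q_-].
\end{equation}
It suffices to evaluate $\Delta[q]$ when $q$ is a positive solution of either problem.

Put $h(z)=\int_0^z\phi^{-2}$. In the potential $q$, the even and odd solutions for $d$ are $d_L\pm d_R$, where $d_R=\phi h/h(1)$ and $d_L=\phi-d_R$. An integration by parts gives $\int_0^1(d_L'd_R'+qd_Ld_R)=-1/h(1)$. Hence (\ref{Phi}) yields the exact formula
\begin{equation}\label{Delta}
\Delta[q]=\frac4{h(1)}\left[1+\frac2{r_0}+2\int_0^{1/2}q\phi^2h\Big(1-\frac h{h(1)}\Big)dz\right].
\end{equation}

We have $\phi^{-2}=s^2/q^2$, with $s=s_*-O(\Lambda-t)$ and $q=P_v(1+O(1/\tau))$. Also $\int_0^1P_v^{-2}=I+O(z_0)$. Since the weight $P_v^{-2}$ is of order $y^4$,
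\begin{equation}
h(1)=Is_*^2\,\big(1+O(1/\Lambda)\big).
\end{equation}
The monotonicity of $s$ gives $q\phi^2h=O(1/y)$ and $h/h(1)=O(y^5)$. Replacing $1-h/h(1)$ by $\chi$ therefore changes the integral in (\ref{Delta}) by $O(1)$. By (\ref{s}) and an exchange of the order of integration,
\begin{equation}
\int_0^{1/2}q\phi^2\chi h\,dz=\int_0^{1/2}s'\,dz=s_*-\frac1{r_0}.
\end{equation}
Thus $\Delta[q]=8/[I(s_*+O(1))]$ on both sides of (\ref{sand}). With (\ref{sstar}) and $C=10/(3I)$, this proves (\ref{main}). \hfill$\square$

\section*{Appendix B: The one-loop potential}

After the rescaling $Q\to Q/2w$ the action is
\[
S=\frac1{4w^2}\int d^Dx\left[\frac12\tr(\nabla Q)^2-\frac16\tr Q^3\right].
\]
Near a wall write $Q=6z^{-2}(X-1)$. The $2n\times2n$ matrix $X$ has unit diagonal, and its four blocks equal $R$ up to $O(\epsilon)$. It varies slowly with $t$, so the one-loop term can be computed at constant $X$ and $D=6$.

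The half space is conformal to hyperbolic space, with volume element $z^{-6}d^6x$. The conformal mass $-6$ cancels the contribution of the term $-1$ in $Q$. The Hessian, restricted to symmetric matrices with zero diagonal, becomes
\begin{equation}
\delta Q\mapsto\lambda\,\delta Q-3(X\,\delta Q+\delta Q\,X).
\end{equation}
Here $\lambda=\nu^2+\frac{25}4$ runs over the spectrum of minus the hyperbolic Laplacian, whose density is \cite{Camporesi}
\begin{equation}
d\mu=\frac1{64\pi^3}\,\nu\tanh(\pi\nu)\Big(\nu^2+\frac14\Big)\Big(\nu^2+\frac94\Big)d\nu,\qquad\nu>0 .
\end{equation}
The one-loop potential $W$ is the integral over $d\mu$ of one half of the logarithm of the determinant.

By Jacobi's identity, this determinant is the product of two factors. The first is the determinant on all symmetric matrices. Up to $O(n^2)$ its logarithm is $\frac12\tr\ln(\lambda-6X)$. The second is the determinant of the inverse operator restricted to diagonal matrices,
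\begin{equation}
\mathcal D_{ab}=\int_0^\infty e^{-\lambda\theta}\big[(e^{3\theta X})_{ab}\big]^2d\theta
=\frac{\lambda+6}{\lambda^2}\left[\delta_{ab}+\frac{18X_{ab}^2}{\lambda(\lambda+6)}\right]+\dots
\end{equation}
The dots contain entries of higher matrix powers of $X$.

Now expand $\partial W/\partial X_{ab}$ in powers of $X$. A term that still contains a sum over a replica index is $O(M)$, because it is proportional to $n$ when all entries of $X$ equal 1. Only the terms of $W$ with two replica indices survive. These are $\sum X_{ab}^2$, and the quartic term that comes from the second order of $\tr\ln\mathcal D$:
\begin{equation}\label{W}
W=A\sum_{ab}X_{ab}^2-81J\sum_{ab}X_{ab}^4+\dots,\qquad J=\int\frac{d\mu}{\lambda^2(\lambda+6)^2}.
\end{equation}
The integral $J$ converges. As a check, with the flat measure in place of $d\mu$, eq.~(\ref{W}) reproduces the one-loop quartic vertex in eq.~(5) of \cite{PT}.

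Varying $S+\int z^{-6}W\,d^6x$ with respect to $X_{ab}=X_{ba}$, and dropping $\ddot X$, we obtain
\begin{equation}
5\dot X_{ab}=3(X^2)_{ab}+36w^2JX_{ab}^3-\kappa X_{ab}.
\end{equation}
The coefficient $\kappa$ collects $A$, the counterterms and the $O(\epsilon)$ change of the conformal mass. It is common to all entries, so it drops out of the ratio $\rho(x)=k(x)/l$. Since the blocks of $X^2$ are $2R^2$, this ratio obeys (\ref{floweps}) with $\gamma=36w^2J$.

It remains to evaluate $J$. Up to a cutoff-dependent polynomial of degree two in $m$,
\begin{equation}
64\pi^3\int\frac{d\mu}{\lambda+m}=-\Theta(m),\qquad
\Theta(m)=(m+4)(m+6)\,\psi\Big(\tfrac12+\sqrt{m+\tfrac{25}4}\Big),
\end{equation}
where $\psi$ is the digamma function. We use
\begin{equation}
\frac{36}{\lambda^2(\lambda+6)^2}=\frac1{\lambda^2}+\frac1{(\lambda+6)^2}-\frac13\Big(\frac1\lambda-\frac1{\lambda+6}\Big).
\end{equation}
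The polynomial cancels in this combination, and
\begin{align}
36\cdot64\pi^3J&=\Theta'(0)+\Theta'(6)-\tfrac13\big[\Theta(6)-\Theta(0)\big]\nonumber\\
&=-6+\tfrac{24}5\psi'(3)+\tfrac{120}7\psi'(4)=\frac{128\pi^2}{35}-\frac{106}3 .
\end{align}
This is the constant $j$ of (\ref{gam}).

\begin{thebibliography}{99}
\bibitem{Widom} B. Widom, J. Chem. Phys. {\bf 43}, 3892 (1965).
\bibitem{BD} E. Br\'ezin and C. De Dominicis, Eur. Phys. J. B {\bf 30}, 71 (2002).
\bibitem{FPV} S. Franz, G. Parisi and M. A. Virasoro, J. Phys. I France {\bf 4}, 1657 (1994).
\bibitem{AFP} V. Astuti, S. Franz and G. Parisi, arXiv:1810.13013.
\bibitem{prism} M. Bernaschi, L. A. Fern\'andez, I. Gonz\'alez-Adalid Pemart\'in, V. Mart\'in-Mayor, G. Parisi and F. Ricci-Tersenghi, arXiv:2601.07926.
\bibitem{CGGPV} P. Contucci, C. Giardin\`a, C. Giberti, G. Parisi and C. Vernia, arXiv:1007.3679.
\bibitem{BFP} E. Br\'ezin, S. Franz and G. Parisi, Phys. Rev. B {\bf 82}, 144427 (2010); arXiv:0908.1314.
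\bibitem{Metlitski} M. A. Metlitski, arXiv:2009.05119.
\bibitem{Krech} M. Krech, Phys. Rev. E {\bf 56}, 1642 (1997).
\bibitem{GK} S. Giombi and H. Khanchandani, arXiv:2007.04955.
\bibitem{PT} G. Parisi and T. Temesv\'ari, arXiv:1111.3313.
\bibitem{Parisi} G. Parisi, J. Phys. A {\bf 13}, 1101 (1980).
\bibitem{MP} M. M\'ezard and G. Parisi, J. Phys. I France {\bf 1}, 809 (1991).
\bibitem{HLC} A. B. Harris, T. C. Lubensky and J.-H. Chen, Phys. Rev. Lett. {\bf 36}, 415 (1976).
\bibitem{Camporesi} R. Camporesi, Phys. Rep. {\bf 196}, 1 (1990).
\end{thebibliography}

\end{document}
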